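\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Homology equivalences of manifolds from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ye changes the fundamental group of a manifold by attaching
handles of index at most three, without changing homology in degrees two and
higher. We give a short proof, in which the handles are read off from the
chain complex of a pair of classifying spaces. The proof does not need Ye's
hypothesis that the image of the fundamental group is finitely presented. We
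also remove his spin hypothesis for coefficient rings that map to $\Z/2$.
\end{abstract}

\section{Introduction}

This note gives a short proof of Ye's generalized plus construction for
manifolds \cite[Theorem 1.2]{Ye2}. We begin with the earlier work.

Kervaire \cite{Ke} realized every finitely presented superperfect group as the
fundamental group of a homology $n$-sphere, $n\geq 5$. Hausmann \cite{Ha}
carried out Quillen's plus construction with handles, and Guilbault and
Tinsley \cite{GT} extended it to certain kernels that are not perfect. Farber
and Weinberger \cite{FW}, followed by Higson, Roe and Schick \cite{HRS}, used a
similar construction over group $C^{\ast}$-algebras to find closed manifolds
whose universal covers do not have zero in the spectrum of the Laplacian. Ye
put these constructions in one framework, for CW complexes in \cite{Ye1} and
for manifolds in \cite{Ye2}. Su and Ye \cite{SY} weakened the hypotheses of the
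manifold theorem for integer coefficients, keeping the same homological
argument.

The framework rests on the following class of rings.

\begin{definition}[Ye \cite{Ye2}]\label{dense}
Let $R$ be a ring with unit and $\phi:\Z[G]\to R$ a ring homomorphism. The pair
$(R,\phi)$ is \emph{finitely $G$-dense} if the following holds. Whenever an
$R$-linear map $f$ sends $M\otimes_{\Z[G]}R$ onto $F$, where $M$ is a finitely
generated right $\Z[G]$-module and $F$ is a free right $R$-module of finite
rank, some finite subset of $f(M\otimes 1)$ is a basis of $F$.
\end{definition}

\textit{Conventions.} Manifolds are smooth. For a CW pair $(A,A')$ with
$\pi_1(A)=G$, chains with coefficients in $R$ are the cellular chains of the
universal cover of $A$ modulo the preimage of $A'$, tensored with $R$ over
$\Z[G]$. In degree $q$ they form the free right $R$-module on the $q$-cells
outside $A'$. Given $\alpha:\pi\to G$, we put
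$H_\ast(G,\pi;R)=H_\ast(BG,B\pi;R)$, where $B\pi\subset BG$ is any CW pair of
classifying spaces inducing $\alpha$. A finitely generated module $P$ is
\emph{stably free} if $P\oplus R^s$ is free of finite rank for some integer
$s\geq0$.

We prove the following statement.

\begin{theorem}\label{main}
Let $X$ be a closed connected orientable manifold of dimension $n\geq5$, let
$\alpha$ be a homomorphism from $\pi=\pi_1(X)$ to a finitely presented group
$G$, and let $(R,\phi)$ be finitely $G$-dense. Suppose that
\begin{enumerate}
\item[(a)] $\alpha$ induces an injection $H_1(\pi;R)\to H_1(G;R)$ and a
surjection $H_2(\pi;R)\to H_2(G;R)$;
\item[(b)] $R$ is a principal ideal domain, or $H_1(G,\pi;R)$ is stably free;
\item[(c)] $2$ is invertible in $R$, or $X$ is spin.
\end{enumerate}
Then there is a compact orientable cobordism $(W;X,Y)$ such that
\begin{enumerate}
\item[(i)] $W$ is built on $X\times[0,1]$ from handles of index $1$, $2$
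and $3$;
\item[(ii)] $\pi_1(Y)\cong\pi_1(W)=G$, and the inclusion $g:X\to W$ induces
$\alpha$;
\item[(iii)] $g_\ast:H_q(X;R)\to H_q(W;R)$ is an isomorphism for every
$q\geq2$.
\end{enumerate}
In particular the closed manifold $Y$ is orientable, hence $R$-orientable.
\end{theorem}

This is Ye's theorem without his additional assumption that $\alpha(\pi)$ is
finitely presented. (For $R=\Z$ that assumption is already absent from
\cite{SY}.)

As in all the works above, we first attach $1$-handles and $2$-handles to get a
cobordism $V$ with fundamental group $G$, and then kill $H_2(V,X;R)$ with
$3$-handles. One has to show that this module is generated by spheres, that it
can be made free, and that killing it creates no new homology. In
\cite{Ye1,Ye2} the first point is obtained from two Hopf exact sequences with
twisted coefficients, a chase in the diagram that joins them to the sequence of
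$(V,X)$, and the Hurewicz theorem. The second uses three short exact sequences,
and the third uses another diagram and the five lemma.

Here we enlarge $(V,X)$ to a pair $(BG,B\pi)$ without adding cells of dimension
below three. Hypothesis (a) then says that the chain complex of this pair gives
an exact sequence
\[
C_3\longrightarrow C_2\longrightarrow C_1\longrightarrow
H_1(G,\pi;R)\longrightarrow0,
\]
where $C_1$ and $C_2$ are free on the handles of $V$. All three points can be
read from this sequence. In particular, the required spheres are already
present as the attaching maps of the $3$-cells. The Hopf sequences, the
Hurewicz theorem and both diagrams are no longer needed.

Enlarging a single space to a classifying space is the classical route to
Hopf's theorem (see Brown \cite[Section II.5]{Br}); the saving comes from doing
it for the pair. For CW complexes with $G=1$ and $R=\Z$, a chain-level argument
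is due to Levin, as reported by Dranishnikov \cite{Dr}. We keep from
\cite{Ye1,Ye2} the stabilization by trivial $2$-cells, the doubling of spheres
when $2$ is invertible, and the choice of a basis by density, which goes back
to \cite{FW,HRS}.

Section 2 recalls the elementary facts that we use, and Section 3 contains the
whole proof. Section 4, which the theorem does not depend on, applies the same
argument to weaken (a) and (c) for particular rings.

\section{Preliminary facts}

\subsection{Finitely $G$-dense rings}

Second homotopy groups need not be finitely generated over $\Z[G]$, so we use
Definition \ref{dense} in the following form.

\begin{lemma}\label{basis}
Let $R$ be finitely $G$-dense, $F$ a free right $R$-module of finite rank, and
$h:P\to F$ a map of right $\Z[G]$-modules. If $h(P)$ generates $F$ over $R$,
then $h(P)$ contains a finite basis of $F$.
\end{lemma}

\begin{proof}
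The images of finitely many elements of $P$ generate $F$. Apply the definition
to the submodule $M$ they span and to $f(x\otimes r)=h(x)r$.
\end{proof}

\subsection{Handles}

Let $X$ be as in Theorem \ref{main}. Let $V$ be an oriented manifold obtained
from $X\times[0,1]$ by attaching handles on the side $X\times 1$, in order of
increasing index. Identify $X$ with $X\times0$ and write $\partial_+V$ for the
rest of the boundary. We use three textbook facts (see Milnor \cite{Mi} and
Ranicki \cite{Ra}).

\begin{enumerate}
\item[(H1)] Up to homotopy equivalence relative to $X$, the manifold $V$ is a
CW complex obtained from $X$ by attaching one $i$-cell for each $i$-handle.
Seen from $\partial_+V$, an $i$-handle has index $n+1-i$. Thus
$(V,\partial_+V)$ is $2$-connected if all indices are at most $3$.

\item[(H2)] Since $n\geq5$, finitely many circles or $2$-spheres in
$\partial_+V$ can be homotoped to disjoint embeddings. Handles can be attached
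along those with trivial normal bundle. For a circle this is automatic, by
orientability. The normal bundle of a $2$-sphere $b$ has rank at least $3$, so
it is trivial exactly when $\langle w_2(V),b\rangle=0$.

\item[(H3)] The framing of a handle of index at most $3$ can be chosen so that
the orientation of $V$ extends, and so that a given spin structure on $V$
extends. For the spin structure only index $2$ imposes a condition. There the
two oriented framings induce the two spin structures on $S^1\times D^{n-1}$,
and one of these extends over the handle.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\textit{Step 1: the fundamental group.}
Write $G=\langle g_1,\dots,g_u\mid r_1,\dots,r_v\rangle$. Choose generators
$x_1,\dots,x_k$ of $\pi$, and words $a_i$ in the $g_j$ representing
$\alpha(x_i)$. Let $\Gamma$ be the group obtained from $\pi$ by adjoining the
generators $g_j$ and the relations
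\[
r_1=\dots=r_v=1,\qquad x_1=a_1,\ \dots,\ x_k=a_k .
\]
The map $G\to\Gamma$, $g_j\mapsto g_j$, is onto. It has a left inverse, given
by $\alpha$ on $\pi$ and by $g_j\mapsto g_j$. Hence $\Gamma=G$, and the natural
map $\pi\to\Gamma$ is $\alpha$.

Using (H1)--(H3), attach to $X\times[0,1]$ a $1$-handle for each new generator
and a $2$-handle for each new relation. We obtain an orientable cobordism $V$,
spin if $X$ is, such that $\pi_1(V)=G$ and $X\to V$ induces $\alpha$.

\medskip\noindent
\textit{Step 2: the exact sequence.}
Let $K\supset X$ be the CW model of $V$ given by (H1). Enlarge $X$ to a
classifying space $B\pi$ by attaching cells of dimension at least $3$. Then
enlarge $K\cup_XB\pi$ to a classifying space $BG$ in the same way. The
inclusion $B\pi\subset BG$ induces $\alpha$.

Let $(C_\ast,d_\ast)$ be the chain complex of $(BG,B\pi)$ with coefficients in
$R$. No cell of dimension below $3$ has been added. So $C_0=0$, and
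$d_2:C_2\to C_1$ is the chain complex of $(K,X)$, whose terms are free of
finite rank. By the exact sequence of $(BG,B\pi)$, hypothesis (a) means that
$H_2(G,\pi;R)=0$. Therefore
\begin{equation}\label{seq}
C_3\xrightarrow{\ d_3\ }C_2\xrightarrow{\ d_2\ }C_1\longrightarrow
H_1(G,\pi;R)\longrightarrow0
\end{equation}
is exact. Put $F=\ker d_2=\im d_3$.

A based sphere in $K$ lifts to the universal cover and so determines a cycle in
$C_2$. This defines a $\Z[G]$-linear map
\[
h:\pi_2(V)=\pi_2(K)\longrightarrow F .
\]
By the definition of the cellular boundary, a $3$-cell attached along $b$ has
boundary $h(b)$. Every $3$-cell of $BG$ is attached to the $2$-skeleton, which
lies in $K$. Since $F=\im d_3$, \emph{the image of $h$ generates $F$ over $R$.}

\medskip\noindent
\textit{Step 3: a basis.}
In a free module of finite rank, a complement of a stably free summand is
finitely generated and stably free. Now $B=\im d_2$ is stably free in both
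cases of (b). Over a principal ideal domain it is free, being a submodule of
$C_1$. In the other case \eqref{seq} gives $C_1\cong B\oplus H_1(G,\pi;R)$. It
follows that
\begin{equation}\label{split}
C_2\cong F\oplus B,
\end{equation}
and hence that $F\oplus R^s$ is free of finite rank for some $s$.

Add $s$ trivial relations in Step 1. This wedges $s$ copies of $S^2$ onto $K$
and replaces $F$ by $F\oplus R^s$. Step 2 applies equally to the new $V$, so we
may assume that $F$ is free of finite rank. Lemma \ref{basis} then gives
$b_1,\dots,b_m\in\pi_2(V)$ such that $h(b_1),\dots,h(b_m)$ is a basis of $F$.

\medskip\noindent
\textit{Step 4: the $3$-handles.}
If $X$ is spin, then $w_2(V)=0$. Otherwise $2$ is invertible in $R$, and we
replace each $b_i$ by $2b_i$; the images under $h$ still form a basis. In both
cases $\langle w_2(V),b_i\rangle=0$ for all $i$. By (H1) and (H2), the $b_i$
are represented by disjoint embedded spheres in $\partial_+V$ with trivial
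normal bundles. Attach $3$-handles along them. Call the resulting orientable
cobordism $W$, and put $Y=\partial_+W$.

Property (i) holds by construction. The $3$-handles do not change the
fundamental group, and $(W,Y)$ is $2$-connected by (H1), which gives (ii).
Finally, the chain complex of $(W,X)$ is
\[
0\longrightarrow R^m\longrightarrow C_2\xrightarrow{\ d_2\ }C_1
\longrightarrow0,
\]
where the standard basis of $R^m$ goes to the basis $h(b_1),\dots,h(b_m)$ of
$\ker d_2$. Thus $H_q(W,X;R)=0$ for all $q\geq2$, and (iii) follows from the
exact sequence of $(W,X)$. \qed

\begin{remark}
When $\alpha$ is onto, as in the plus construction, no $1$-handles are needed.
Choose $y_j\in\pi$ with $\alpha(y_j)=g_j$. Then $g_j=y_j$ in $\Gamma$, so we
can eliminate the generators $g_j$ in Step 1 by substituting $y_j$ for them.
\end{remark}

\section{Applications}

Two small changes to the proof weaken the hypotheses for particular rings. For
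$R=\Z$, both results are due to Su and Ye \cite{SY}.

\subsection{Manifolds that are not spin}

Su and Ye avoid the spin hypothesis by changing the framings of the
$2$-handles, and they note that their proof is limited to integer coefficients.
The splitting \eqref{split} makes their device available for other rings.

\begin{corollary}\label{nonspin}
If there is a unital ring homomorphism $R\to\Z/2$, then Theorem \ref{main}
holds without hypothesis (c).
\end{corollary}

\begin{proof}
Carry out Steps 1--3, which do not use (c). Regard $\Z/2$ as an $R$-module. By
\eqref{split}, the $h(b_i)$ form a basis of a direct summand of $C_2$. So there
is an $R$-linear map $c:C_2\to\Z/2$ with
\[
c(h(b_i))=\langle w_2(V),b_i\rangle\qquad(1\leq i\leq m).
\]
Let $V_1$ be the union of $X\times[0,1]$ and the $1$-handles, and let $L$ be
the union of $V_1$ and the cores of the $2$-handles. Since $G$ acts trivially
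on $\Z/2$, the map $c$ is an ordinary cochain on these cores, that is, an
element of $H^2(L,V_1;\Z/2)$. Its image $[c]\in H^2(L;\Z/2)$ takes the value
$c(h(b))$ on a sphere $b$.

Form $V'$ by switching the oriented framing of each $2$-handle on which $c$ is
nonzero. Both $V$ and $V'$ deformation retract to $L$, so $C_2\to C_1$ and $h$
are unchanged. Their tangent bundles agree over $V_1$. Over a core, the gluing
maps differ by the generator of $\pi_1(SO(n+1))$ exactly when $c$ is nonzero on
that core. Hence $w_2(V')=w_2(V)+[c]$ in $H^2(L;\Z/2)$. This class vanishes on
every $b_i$, so we can attach the $3$-handles to $V'$ and finish as in Step 4.
\end{proof}

The coefficient rings listed in \cite{Ye2} are $\Z/p$, the subrings of
$\mathbb{Q}$, group rings over these, and certain real algebras. Each of them
contains $1/2$ or maps to $\Z/2$. So none of them requires $X$ to be spin.

\subsection{Principal ideal domains}

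The next statement is a manifold analogue of Levin's generalized plus
construction (see \cite{Dr}).

\begin{corollary}
If $R$ is a principal ideal domain, then Theorem \ref{main} holds without the
assumption that $H_1(\pi;R)\to H_1(G;R)$ is injective.
\end{corollary}

\begin{proof}
Construct $V$ and $C_\ast$ as before and put $F=\im d_3$, which may now be
smaller than $\ker d_2$. It is free of finite rank, being a submodule of $C_2$.
The map $h$ takes values in $F$ because $\pi_2(BG)=0$, and its image generates
$F$ as in Step 2. Lemma \ref{basis} and Step 4 give a cobordism $W$ satisfying
(i) and (ii), with $H_q(W,X;R)=0$ for $q\geq3$ and
\[
H_2(W,X;R)=\ker d_2/\im d_3=H_2(G,\pi;R).
\]
It remains to see that $H_2(X;R)\to H_2(W;R)$ is onto, or equivalently that the
connecting map $H_2(W,X;R)\to H_1(X;R)$ is injective. This map is computed on
$2$-skeleta, so it coincides with $H_2(G,\pi;R)\to H_1(\pi;R)$. The latter is
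injective because $H_2(\pi;R)\to H_2(G;R)$ is onto.
\end{proof}

\end{document}
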